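# Which automorphic orbits in a free group are spectrally rigid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$, let $H\le \mathrm{Out}(F_N)$ and let $1\ne g\in F_N$. We prove that the orbit $Hg$ is spectrally rigid for Outer space if and only if the limit set of $H$ is the whole boundary of the free factor complex. In particular, rigidity does not depend on $g$. This answers questions of Kapovich and of Carette, Francaviglia, Kapovich and Martino. We also characterize the rigid sets of primitive elements and the rigid quasiconvex sets, and we show that rigidity is decidable for rational subsets. Finally, no automorphic orbit is rigid for the closure of Outer space.

## 1. Introduction

Let $F=F_N$ be free of rank $N\geq 2$, let $\mathrm{cv}_N$ be unprojectivized Outer space, and let $\|g\|_T$ denote translation length. A set $\Sigma$ of elements or conjugacy classes of $F$ is *(spectrally) rigid* if any two trees in $\mathrm{cv}_N$ whose length functions agree on $\Sigma$ are equal.

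A reduced word $w$ in a basis $\mathcal B$ *occurs* in $g$ if it is a subword of a cyclically reduced $\mathcal B$-word conjugate to $g$ or $g^{-1}$. It occurs in $\Sigma$ if it occurs in some element of $\Sigma$. Unless another basis is named, we use a fixed basis $\mathcal A$, with Cayley tree $X$, and we write $|g|=\|g\|_X$. A *primitive word* is a cyclically reduced word representing a primitive element.

Following Kapovich [Kap] and Ray [R1], we say that $\Sigma$ has *property $\mathcal W$* if there are a basis $\mathcal B$, a letter $a\in\mathcal B$ and $M\ge1$ such that the $\mathcal B$-word $a^M$ does not occur in $\Sigma$.

### Previous results

Finite sets are not rigid, by Smillie–Vogtmann [SV] and Cohen–Lustig–Steiner [CLS]. Their arguments apply to every set with property $\mathcal W$ [Kap, R1]. Ray used this to show that orbits of cyclic subgroups of $\mathrm{Out}(F)$ are not rigid [R1]. He also proved that finite unions of cosets of finitely generated infinite-index subgroups of $F$ are not rigid [R2].

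In the other direction, random geodesic rays are rigid [Kap]. Carette, Francaviglia, Kapovich and Martino [CFKM] proved that the set of all primitive elements is rigid. For $N\ge3$ and $g\neq1$, they proved that $Hg$ is rigid whenever $H$ contains a nontrivial normal subgroup of $\mathrm{Out}(F)$. Horbez [Hor] showed that primitive elements do not separate the points of the closure $\overline{\mathrm{cv}}_N$, and he described the failure exactly. Recently Cantrell [Can] found the sharp density threshold that forces rigidity. Automorphic orbits have exponentially small density, so they lie far below it.

Kapovich [Kap] asked which orbits $Hg$ are rigid, and more generally which sets are. The model is the theorem of Duchin–Leininger–Rafi [DLR], which characterizes the sets of simple closed curves that are rigid for flat metrics by density in $\mathcal{PMF}$. The authors of [CFKM] asked whether rigidity of $Hg$ depends only on $H$. That question motivated [R1].

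### New results

Let $\mathcal F$ be the free factor complex, or the Farey graph if $N=2$. It is Gromov hyperbolic [BF]. For a subset $S\subseteq\mathrm{Out}(F)$, the *limit set* $\Lambda(S)\subseteq\partial\mathcal F$ is the set of accumulation points of $S\cdot o$, where $o$ is any vertex.

**Theorem A.** *Let $N\ge2$, let $S$ be any subset of $\mathrm{Out}(F)$, and let $1\neq g\in F$. If $N=2$, assume that $g$ is not conjugate to a power of the commutator of a basis. Then*
$$Sg\ \text{ is rigid}\iff \Lambda(S)=\partial\mathcal F .$$
*In particular, for $N\ge3$ and $H\le\mathrm{Out}(F)$, either all nontrivial $H$-orbits are rigid or none is.*

The excluded elements of $F_2$ have finite orbits, which are never rigid.

The next theorem says that for a much larger class of sets, property $\mathcal W$ is the only obstruction to rigidity. For $T\in\overline{\mathrm{cv}}_N$ and $g\in F$ put
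$$\sigma(T)=\max\{\|w\|_T: w \text{ a word of length}\le2\},\qquad \kappa(g)=\inf_{T\in\overline{\mathrm{cv}}_N}\frac{\|g\|_T}{\sigma(T)} .$$

* A set has *bounded type* if $\kappa$ is bounded on it. Examples are all sets of primitive elements, all sets of elements lying in proper free factors, and all subsets of finitely many $\mathrm{Aut}(F)$-orbits (see (2.2)).
* A set $\Sigma\subseteq F$ is *quasiconvex* if all geodesics from $1$ to $\Sigma$ stay within a bounded distance of $\Sigma$. This does not depend on the basis. Examples are geodesic rays, cosets of finitely generated subgroups, and all rational subsets.
* A set is *tame* if it is the union of a set of bounded type and a quasiconvex set.

Let $\mathcal M_N$ be the closure of the set of primitive classes in the space of projective geodesic currents.

**Theorem B.** *Suppose that $N\ge3$ and $\Sigma$ is tame, or that $N\geq 2$ and $\Sigma$ is quasiconvex. The following are equivalent.*

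1. *$\Sigma$ is rigid.*
2. *$\Sigma$ does not have property $\mathcal W$.*
3. *Every primitive word occurs in $\Sigma$.*

*If $N\ge3$ and $\Sigma$ has bounded type, they are also equivalent to:*

4. *The closure of $\Sigma$ in the space of projective currents contains $\mathcal M_N$.*

*When these conditions fail, there is a $(2N-3)$-dimensional family of trees whose length functions agree on $\Sigma$.*

Thus for $N\geq 3$, a set of primitive elements is rigid exactly when it is dense in $\mathcal M_N$. This is the Outer space counterpart of [DLR].

Some hypothesis on $\Sigma$ is necessary. Fix distinct $a,b\in\mathcal A$, and consider the cyclic words with equally many letters $a^{\pm1}$ and $b^{\pm1}$. Every reduced word occurs in this set. Yet the set does not detect an exchange of the lengths of the petals $a$ and $b$ of a rose.

**Theorem C.** *Let $N\ge2$. It is decidable whether a given regular language contains a primitive word. Consequently, it is decidable whether a given rational subset of $F$ is rigid.*

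The first statement also decides whether a given word is a subword of some primitive word. Koch-Hyde, O'Connor, Olive and Shpilrain [KOOS] solved that problem for $N=2$ and left it open for $N\ge3$.

Our last result extends the negative part of Horbez's theorem from the primitive orbit to every orbit.

**Theorem D.** *Let $N\ge3$ and $K\ge1$. There are distinct simplicial trees in $\overline{\mathrm{cv}}_N$ whose length functions agree on every element that has length at most $K$ in some basis. So no finite union of $\mathrm{Aut}(F)$-orbits separates the points of $\overline{\mathrm{cv}}_N$.*

The strategy of proving rigidity by approximating $\mathcal M_N$ comes from [CFKM]. The main new step is Proposition 5.1, which gives the converse. If an element of bounded type contains *one* long copy of a suitable primitive word, then its *whole* current is close to the current of that word.

## 2. Background

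The closure $\overline{\mathrm{cv}}_N$ consists of the minimal very small $F$-trees, and its projectivization is compact. Let $\mathrm{Curr}(F)$ be the space of geodesic currents and $\eta_g$ the counting current of $g\ne1$. The projectivization $\mathbb P\mathrm{Curr}(F)$ is compact. Brackets denote projective classes. We use left actions, so $\|g\|_{\psi T}=\|\psi^{-1}g\|_T$ and $\psi\eta_g=\eta_{\psi g}$.

We use the following known results.

**(F1) Intersection form** [KL2]. There is a continuous $\mathrm{Out}(F)$-invariant pairing $\langle\cdot,\cdot\rangle:\overline{\mathrm{cv}}_N\times\mathrm{Curr}(F)\to[0,\infty)$, homogeneous in both variables, with $\langle T,\eta_g\rangle=\|g\|_T$. The set $\{\mu:\langle X,\mu\rangle=1\}$ is compact.

**(F2) Primitive elements** [CFKM, Theorem 3.4]. The set of all primitive elements is rigid.

**(F3) Bounded backtracking** [GJLL; KL2, Proposition 3.2]. Let $T\in\overline{\mathrm{cv}}_N$, let $x\in T$, let $\mathcal B$ be a basis, and put $\beta=\sum_{b\in\mathcal B}d(x,bx)$. If the product $uv$ of $\mathcal B$-words is reduced as written, then $ux$ is within $\beta$ of $[x,uvx]$.

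Write $D(h)=d(x,hx)$. For such $u,v$, and for cyclically reduced $g$, it follows that
$$
\begin{gathered}
D(u)\le D(uv)+\beta,\qquad 0\le D(u)+D(v)-D(uv)\le2\beta,\\
0\le D(g)-\|g\|_T\le 2\beta .
\end{gathered}\tag{2.1}
$$
For the last inequality, take $u=v=g$ and use $D(g^2)\le D(g)+\|g\|_T$, which holds for every isometry of a tree.

For (F4) and (F5), let $N\ge3$, and let $\varphi$ range over the atoroidal fully irreducible elements of $\mathrm{Out}(F)$. Such elements exist.

**(F4) Attracting trees and currents.** There are $T_\varphi\in\overline{\mathrm{cv}}_N$ and a nonzero current $\mu_\varphi$ such that $[\varphi^nX]\to[T_\varphi]$ [LL] and $[\varphi^n\eta_g]\to[\mu_\varphi]$ for all $g\ne1$ [Mar]. By [KL3, Theorem 1.3], for $T\in\overline{\mathrm{cv}}_N$ and $\mu\ne0$,
$$\langle T,\mu_\varphi\rangle=0\iff[T]=[T_\varphi],\qquad \langle T_\varphi,\mu\rangle=0\iff[\mu]=[\mu_\varphi].$$
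The action of $\mathrm{Out}(F)$ on $\mathcal M_N$ is minimal [KL1]. The points $[\mu_\varphi]$ form an invariant subset of $\mathcal M_N$, so they are dense in it.

**(F5) The boundary of $\mathcal F$.** Let $\pi:\mathrm{cv}_N\to\mathcal F$ be the usual coarse equivariant projection. By [BR, Ham], $\partial\mathcal F$ is the set of arational trees, modulo having the same dual lamination. Moreover, $\pi(T_n)$ converges to a class if and only if all accumulation points of $[T_n]$ lie in that class; see [BCH] for this formulation.

The loxodromic elements of $\mathrm{Out}(F)$ on $\mathcal F$ are the fully irreducible ones [BF]. The attracting point $\xi_\varphi\in\partial\mathcal F$ is therefore the class of $T_\varphi$. Whether $\langle T,\mu\rangle$ vanishes depends only on $\mu$ and the dual lamination of $T$ [KL3, Theorem 1.1]. So by (F4) this class is the single point $[T_\varphi]$, and
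$$\pi(T_n)\to\xi_\varphi\iff[T_n]\to[T_\varphi].$$

**(F6) Limit sets** [DSU]. Let a group $H$ act on a hyperbolic space. Every closed $H$-invariant subset of the boundary with at least two points contains $\Lambda(H)$. If $H$ has no loxodromic element, then $\Lambda(H)$ has at most one point.

Since $\mathrm{Out}(F)$ acts coboundedly on $\mathcal F$, its limit set is $\partial\mathcal F$. Hence, for $N\geq3$, the points $\xi_\varphi$ are dense in $\partial\mathcal F$.

Finally, for every $\psi\in\mathrm{Out}(F)$,
$$\|\psi g\|_{\psi X}=|g|,\qquad\sigma(\psi X)\ge1,\qquad\text{and hence}\qquad\kappa(\psi g)\le|g|.\tag{2.2}$$

## 3. Subwords

**Lemma 3.1.** *Let $T\in\overline{\mathrm{cv}}_N$. There is $x\in T$ with $d(x,ax)\le2\sigma(T)$ for all $a\in\mathcal A$. In particular $\sigma(T)>0$, so $\{T:\sigma(T)=1\}$ is compact. If $w$ occurs in $g$, then*
$$\|w\|_T\le\|g\|_T+6N\sigma(T).$$

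*Proof.* Let $C_a$ be the axis or fixed set of $a$, so that $d(y,ay)=\|a\|_T+2d(y,C_a)$. If $C_a\cap C_b=\emptyset$, then
$$\|ab\|_T=\|a\|_T+\|b\|_T+2d(C_a,C_b).$$
So the closed $\sigma(T)/4$-neighbourhoods of the sets $C_a$ meet pairwise. They are subtrees, so they have a common point $x$. This point has the required property. Since $F$ has no global fixed point, $\sigma(T)>0$.

For this $x$ we have $\beta\le2N\sigma(T)$. After conjugating and possibly inverting $g$, we may assume that $g=wv$ is cyclically reduced as written. Then (2.1) gives
$$\|w\|_T\le D(w)\le D(g)+\beta\le\|g\|_T+3\beta. \qquad\blacksquare$$

**Lemma 3.2.** *Let $w,w'$ be nontrivial conjugate elements that are cyclically reduced in bases $\mathcal B,\mathcal B'$ respectively. For every $k$ there is $n$ with the following property: if the $\mathcal B$-word $w^n$ occurs in $g$, then the $\mathcal B'$-word $(w')^k$ occurs in $g$.*

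*Proof.* Otherwise there are elements $g_n$ in which $w^{2n}$ occurs and $(w')^k$ does not. We may assume that $g_n=w^nv_nw^n$ is cyclically reduced as written over $\mathcal B$. The fixed points $g_n^{\pm\infty}\in\partial F$ then converge to $w^{\pm\infty}$. After conjugating all $g_n$ by one fixed element, they converge to $(w')^{\pm\infty}$.

So for large $n$, the axis of $g_n$ in the Cayley tree of $\mathcal B'$ contains the segment $[1,(w')^k]$. The translation lengths of the $g_n$ in that tree tend to infinity. Hence $(w')^k$ occurs in $g_n$ for large $n$, a contradiction. ∎

**Lemma 3.3.** *An arbitrary set $\Sigma$ fails to have property $\mathcal W$ if and only if every primitive word occurs in $\Sigma$.*

*Proof.* Suppose that $\mathcal W$ fails, and let $w$ be a primitive word. Lemma 3.2, applied to a basis containing $w$, shows that $w$ occurs in $\Sigma$.

Conversely, suppose that every primitive word occurs. Let $a\ne b$ belong to a basis $\mathcal B$, and let $w$ be a primitive $\mathcal A$-word conjugate to $a$. By Lemma 3.2, each $w^k$ occurs in the primitive element $a^nb$ for large $n$. So $w^k$ is a subword of a primitive word, and therefore occurs in $\Sigma$. By Lemma 3.2 again, every $\mathcal B$-word $a^M$ occurs in $\Sigma$. ∎

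## 4. Isospectral families

The following is a version of the constructions of [SV, CLS] that works in every rank.

**Proposition 4.1.** *If $\Sigma$ has property $\mathcal W$, there is a $(2N-3)$-dimensional family in $\mathrm{cv}_N$ on which every element of $\Sigma$ has constant length.*

*Proof.* Let $\mathcal B,a,M$ witness $\mathcal W$, and let $E=(\mathcal B\setminus\{a\})^{\pm1}$. Choose an injection $m:E\to M\mathbb Z$. For $y\in E$, define $y'$ by
$$y=a^{m(y)}\,y'\,a^{-m(y^{-1})}.$$
Then $(y^{-1})'=(y')^{-1}$, and $\mathcal B'=\{a\}\cup\{b':b\in\mathcal B\setminus\{a\}\}$ is a basis.

Consider two successive $E$-letters $y,z$ in the cyclic $\mathcal B$-word of an element of $\Sigma$. They are separated by $a^k$ with $|k|<M$. After substitution, $y'$ and $z'$ are separated by
$$a^{\,k-m(y^{-1})+m(z)} .$$
If $z\ne y^{-1}$, this exponent is nonzero by the choice of $m$. If $z=y^{-1}$, it equals $k$, which is nonzero because the word is reduced. So in the cyclic $\mathcal B'$-words of $\Sigma$, no two primed letters are adjacent.

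Take a finite tree with trivalent interior vertices and $2N-1$ leaves. Call one leaf $r$, and label the others by $E$. Of its $4N-5$ edges, exactly $2N-3$ do not end at a labelled leaf. Give these arbitrary lengths in $(0,\frac1{4N})$. Choose the other lengths so that every labelled leaf is at distance $1/2$ from $r$. Identify the leaves $y$ and $y^{-1}$ for each $y$, and attach a loop of length $1$ at $r$.

Mark this graph by sending $a$ to the attached loop, and $y'$ to the loop that runs from $r$ to the leaf $y$ and back from the leaf $y^{-1}$. Each of these loops has length $1$. A cyclically reduced word with no two adjacent primed letters gives an immersed loop. Its length is therefore its number of letters, whatever the $2N-3$ parameters are. Different parameters give different metrics on one marked trivalent graph, and hence different points of $\mathrm{cv}_N$. ∎

The dimension $2N-3$ is optimal as soon as $\Sigma$ contains a basis. Indeed, on a fixed marked graph, $\|g\|$ is an integer linear form in at most $3N-3$ edge lengths. Modulo $2$, its coefficient vector is the class of $g$ in $H_1(F;\mathbb Z/2)$. So a basis imposes $N$ independent conditions.

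## 5. Proof of Theorem B

For $N\ge3$ and $\varphi$ as in (F4), fix $a\in\mathcal A$ and let $p_n=p_n(\varphi)$ be a primitive word representing $\varphi^n(a)$. Then $[\eta_{p_n}]\to[\mu_\varphi]$. Since $\varphi$ is atoroidal, $|p_n|\to\infty$.

**Proposition 5.1.** *Let $n$ range over an infinite set of positive integers. Suppose that $p_n$ occurs in $g_n$, and that $T_n\in\overline{\mathrm{cv}}_N$ satisfy*
$$\sigma(T_n)=1,\qquad \|g_n\|_{T_n}\le K$$
*for a constant $K$. Then $[T_n]\to[T_\varphi]$ and $[\eta_{g_n}]\to[\mu_\varphi]$.*

*Proof.* By compactness, it suffices to treat a subsequence along which $T_n\to T$ and $\eta_{g_n}/|g_n|\to\nu\ne0$. Normalize $\mu_\varphi$ by $\langle X,\mu_\varphi\rangle=1$.

Lemma 3.1 gives $\|p_n\|_{T_n}\le K+6N$. By (F1),
$$\langle T,\mu_\varphi\rangle=\lim\frac{\|p_n\|_{T_n}}{|p_n|}=0 ,$$
so $[T]=[T_\varphi]$ by (F4). Since $|g_n|\ge|p_n|\to\infty$, we also have
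$$\langle T,\nu\rangle=\lim\frac{\|g_n\|_{T_n}}{|g_n|}=0 .$$
So $[\nu]=[\mu_\varphi]$, again by (F4). ∎

**Proposition 5.2.** *Let $N\ge2$, let $\Sigma$ be quasiconvex, and let $a$ belong to a basis $\mathcal B$. Suppose that every $\mathcal B$-word $a^k$ occurs in $\Sigma$. If the length functions of $T,T'\in\overline{\mathrm{cv}}_N$ agree on $\Sigma$, then $\|a\|_T=\|a\|_{T'}$.*

*Proof.* Work in the basis $\mathcal B$, and put $f=\|\cdot\|_T-\|\cdot\|_{T'}$. Call a reduced word $h$ *trimmed* if it neither begins nor ends with $a^{\pm1}$. The empty word is allowed.

For trimmed $h$ and $n\ne0$, the word $a^nh$ is cyclically reduced. By (2.1), $\|a^nh\|_T$ differs from $|n|\,\|a\|_T+D(h)$ by at most $6\beta$. The same holds in $T'$. So there is a constant $C$ such that
$$\bigl|f(a^nh)-f(a^{n'}h)-(|n|-|n'|)f(a)\bigr|\le C \tag{5.1}$$
for all trimmed $h$ and all nonzero $n,n'$.

Since $a^{2k}$ occurs in $\Sigma$, some element of $\Sigma$ has reduced form $ua^{\epsilon k}v$ with $\epsilon=\pm1$. By quasiconvexity there is a finite set $V$, independent of $k$, and for each $0\le j\le k$ an element $s_j\in V$, such that $ua^{\epsilon j}s_j\in\Sigma$.

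At least $(k+1)/\#V$ of the $s_j$ are equal to one element $s$. Write $su=a^pha^q$ with $h$ trimmed. Then $ua^{\epsilon j}s$ is conjugate to $a^{\epsilon j+p+q}h$. So $f(a^nh)=0$ for at least $(k+1)/\#V$ different integers $n$.

By taking $k$ large, we find two nonzero such integers $n,n'$ with $|n|-|n'|$ as large as we like. Now (5.1) forces $f(a)=0$. ∎

**Proof of Theorem B.** Proposition 4.1 gives (1)⇒(2) and the last sentence of the theorem. Lemma 3.3 gives (2)⇔(3). For quasiconvex $\Sigma$, Proposition 5.2 and (F2) give (2)⇒(1).

Now let $N\ge3$, and let $\Sigma=\Sigma_1\cup\Sigma_2$ with $\Sigma_1$ of bounded type and $\Sigma_2$ quasiconvex. Assume (2), and suppose that the length functions of $T,T'\in\mathrm{cv}_N$ agree on $\Sigma$. The set
$$Z=\{[\mu]:\langle T,\mu\rangle=\langle T',\mu\rangle\}$$
is closed. We claim that it contains each $[\mu_\varphi]$.

If infinitely many $p_n$ occur in $\Sigma_1$, the claim follows from Proposition 5.1.

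Otherwise, fix a large $n$ and a basis $\mathcal B$ containing $p_n$. By Lemma 3.2, high powers of the $\mathcal B$-letter $p_n$ do not occur in $\Sigma_1$. By (2), they occur in $\Sigma_2$. Proposition 5.2 then gives $[\eta_{p_n}]\in Z$. Letting $n\to\infty$ proves the claim.

By (F4), $\mathcal M_N\subseteq Z$. So the two length functions agree on all primitive elements, and $T=T'$ by (F2). This proves (2)⇒(1).

Finally, let $\Sigma$ have bounded type. Proposition 5.1 and the density of the points $[\mu_\varphi]$ give (3)⇒(4). The implication (4)⇒(1) follows from (F1) and (F2). ∎

## 6. Proof of Theorem A

### Rank at least three

Suppose that $Sg$ is rigid, and fix $\varphi$. By Proposition 4.1 and Lemma 3.3, each $p_n(\varphi)$ occurs in $\psi_ng$ for some $\psi_n\in S$. By (2.2), Proposition 5.1 applies with $T_n=\psi_nX/\sigma(\psi_nX)$ and $K=|g|$. Hence $[\psi_nX]\to[T_\varphi]$, and (F5) gives $\xi_\varphi\in\Lambda(S)$. The points $\xi_\varphi$ are dense and $\Lambda(S)$ is closed, so $\Lambda(S)=\partial\mathcal F$.

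Conversely, suppose that $\Lambda(S)=\partial\mathcal F$, and fix $\varphi$. By (F5), there are distinct $\psi_n\in S$ with $[\psi_nX]\to[T_\varphi]$.

We have $\sigma(\psi_nX)\to\infty$. Indeed, if $\sigma(\psi X)\le C$, then by Lemma 3.1 some vertex of $\psi X$ is moved at most $2C+1$ by every generator. So some representative of $\psi^{-1}$ sends every generator to a word of length at most $2C+1$. Only finitely many $\psi$ have this property.

Normalize $\sigma(T_\varphi)=1$, and let $\nu$ be an accumulation point of $\eta_{\psi_ng}/|\psi_ng|$. Along a subsequence,
$$\langle T_\varphi,\nu\rangle=\lim\frac{|g|}{\sigma(\psi_nX)\,|\psi_ng|}=0 .$$
Thus $[\nu]=[\mu_\varphi]$. So the closure of $S[\eta_g]$ contains every $[\mu_\varphi]$, and hence contains $\mathcal M_N$. By (F1) and (F2), $Sg$ is rigid. ∎

### Rank two

Identify $F=F(a,b)$ with the fundamental group of a one-holed torus with boundary $c=aba^{-1}b^{-1}$. Then $\mathrm{Out}(F)=\mathrm{GL}_2(\mathbb Z)$ preserves the conjugacy class of $c$ up to inversion. The boundary $\partial\mathcal F$ is the set of irrational slopes. The set $\Lambda(S)$ consists of the irrational accumulation points of the slopes of $\psi e$, for $\psi\in S$, where $e\in\mathbb Z^2$ is the homology class of $a$.

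We use standard surface theory (see [Bon] for currents). Measured laminations in the interior are parametrized by nonzero vectors $v\in\mathbb R^2/\pm1$. They give currents $\mu_v$ and dual trees $T_v$, which depend continuously, homogeneously and equivariantly on $v$. We have
$$\langle T_u,\mu_v\rangle=|\det(u,v)|,$$
and $\mu_v=\eta_p$ when $v$ is the homology class of a primitive element $p$. If $v$ has irrational slope, the lamination is filling and uniquely ergodic. In that case $\mu_v$ has no atoms, and $\langle T_v,\nu\rangle=0$ implies $\nu=s\mu_v+t\eta_c$ with $s,t\ge0$.

Suppose that $Sg$ is rigid, and let $v$ be a unit vector of irrational slope. Choose primitive words $q_n$ whose homology classes $v_n$ satisfy $v_n/|v_n|_2\to v$. Then $|v_n|_2\to\infty$. As before, $q_n$ occurs in $\psi_ng$ for some $\psi_n\in S$.

Put $u_n=\psi_ne/|\psi_ne|_2$. Then $\|\psi_ng\|_{T_{u_n}}\le\|g\|_{T_e}$, and $\sigma(T_{u_n})$ is bounded. By Lemma 3.1, $|\det(u_n,v_n)|=\|q_n\|_{T_{u_n}}$ is bounded. So the slope of $u_n$ tends to that of $v$. Hence $\Lambda(S)=\partial\mathcal F$.

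Conversely, suppose that $\Lambda(S)=\partial\mathcal F$. Given $v$ as above, choose $\psi_n\in S$ with $\psi_ne/|\psi_ne|_2\to\pm v$. Pass to a subsequence with $\eta_{\psi_ng}/|\psi_ng|\to\nu$. Since $|\psi_ne|_2\to\infty$,
$$\langle T_v,\nu\rangle=\lim\frac{\|g\|_{T_e}}{|\psi_ne|_2\,|\psi_ng|}=0 ,$$
so $\nu=s\mu_v+t\eta_c$.

If $|\psi_ng|$ were bounded along a subsequence, $\nu$ would be a multiple of some $\eta_{\psi_ng}$. Then $s=0$ and $g$ would be conjugate to a power of $c$, which we excluded. So $|\psi_ng|\to\infty$.

If $t>0$, the word $c^{|g|+1}$ therefore occurs in $\psi_ng$ for large $n$. But $c$ is not a subword of any primitive word, since a primitive word in $F_2$ uses each generator with only one sign. By the main theorem of [KOOS], the $(|g|+1)$-st power of a cyclically reduced word with this property occurs in no automorphic image of $g$. Hence $t=0$.

So the closure of $S[\eta_g]$ contains $[\mu_v]$ for every irrational slope, and therefore for every slope. By (F1) and (F2), $Sg$ is rigid. ∎

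**Corollary 6.1.** *Let $N\ge3$ and $H\le\mathrm{Out}(F)$.*

1. *No $H$-orbit is rigid if $H$ is virtually cyclic, or contains no fully irreducible element, or has a finite orbit of nontrivial conjugacy classes. The last case includes mapping class groups of surfaces with boundary.*
2. *Suppose that $H$ has a rigid orbit and commensurates a subgroup $H'$ containing a fully irreducible element. Then every nontrivial $H'$-orbit is rigid.*

*Proof.* (1) In the first two cases, $\Lambda(H)$ has at most two points. In the third, one nontrivial orbit is not rigid. Apply Theorem A.

(2) The set $\Lambda(H')$ is closed and $H$-invariant, and has at least two points. By (F6), it contains $\Lambda(H)=\partial\mathcal F$. ∎

## 7. Proof of Theorem C

Let $x\in\mathcal A^{\pm1}$, let $P\subseteq\mathcal A^{\pm1}\setminus\{x^{\pm1}\}$, and let $\chi$ be the indicator function of $P$. Put $\varepsilon(y,z)=\chi(y^{-1})-\chi(z)$. Define the *insertion* $I=I_{x,P}$ on nonempty words, reduced or not, by
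$$I(y_1\cdots y_n)=y_1x^{\varepsilon(y_1,y_2)}\,y_2x^{\varepsilon(y_2,y_3)}\cdots y_nx^{\varepsilon(y_n,y_1)} .$$
No cancellation is performed. The word $I(v)$ is conjugate to the image of $v$ under the automorphism $y\mapsto x^{-\chi(y)}yx^{\chi(y^{-1})}$. So insertions preserve primitivity. They also take cyclic permutations to cyclic permutations.

The next lemma is a form of Whitehead's algorithm; compare Ascari [Asc].

**Lemma 7.1.** *Up to cyclic permutation, every primitive word is obtained from a single letter by finitely many insertions.*

*Proof.* Let $w$ be a primitive word of length at least $2$. Its Whitehead graph has as vertices the letters of $w$ and their inverses. It has an edge $\{y^{-1},z\}$ for each cyclically consecutive pair $yz$. The word $w$ is primitive in the free factor generated by its letters. So by Whitehead's lemma [Wh], this graph is disconnected or has a cut vertex.

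If the graph is connected, let $x$ be a cut vertex. Let $P$ be the vertex set of a component of the complement of $x$ that does not contain $x^{-1}$.

If it is disconnected, some component is not closed under inversion. (Otherwise consecutive letters of $w$ would always lie in the same component.) Choose $x$ in such a component with $x^{-1}$ outside it, and let $P$ be the rest of that component.

In both cases $x^{\pm1}\notin P$, some edge leaves $P$, and every edge leaving $P$ ends at $x$.

In the cyclic word $w$, simultaneously delete every $x$ that follows a letter $y$ with $y^{-1}\in P$, and every $x^{-1}$ that precedes a letter of $P$. This gives a shorter nonempty cyclic word $v$. Since $w$ is cyclically reduced, the deleted block between consecutive surviving letters $y,z$ is empty, $x$, or $x^{-1}$.

* If it is empty, then $\chi(y^{-1})=\chi(z)$. Otherwise $y$ or $z$ would have been deleted.
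* If it is $x$, then $\chi(y^{-1})=1$, and the edge $\{x^{-1},z\}$ forces $\chi(z)=0$.
* If it is $x^{-1}$, then $\chi(z)=1$, and the edge $\{y^{-1},x^{-1}\}$ forces $\chi(y^{-1})=0$.

In each case the block is $x^{\varepsilon(y,z)}$. So $w=I(v)$ as cyclic words, and $v$ represents a primitive element. Since $\varepsilon(y,y^{-1})=0$ and $w$ is cyclically reduced, $v$ is cyclically reduced. The lemma follows by induction on length. ∎

**Proof of Theorem C.** Let $L$ be a regular language. The set $L'$ of cyclically reduced words having a cyclic permutation in $L$ is effectively regular. Compute a finite monoid $Q$, a homomorphism $h$ from the free monoid on $\mathcal A^{\pm1}$ to $Q$, and a subset $Q_0\subseteq Q$ with $L'=h^{-1}(Q_0)$.

For a function $\theta:\mathcal A^{\pm1}\times\mathcal A^{\pm1}\to Q$, put
$$\theta[y_1\cdots y_n]=\theta(y_1,y_2)\,\theta(y_2,y_3)\cdots\theta(y_n,y_1).$$
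For an insertion $I=I_{x,P}$, define
$$(I^*\theta)(y,z)=\begin{cases}\theta(y,z)&\text{if }\varepsilon(y,z)=0,\\ \theta(y,x^{\varepsilon})\,\theta(x^{\varepsilon},z)&\text{if }\varepsilon=\varepsilon(y,z)\neq0.\end{cases}$$
Then $\theta[I(v)]=(I^*\theta)[v]$. The function $\theta_0(y,z)=h(y)$ satisfies $\theta_0[v]=h(v)$.

There are finitely many functions $\theta$ and finitely many insertions. So we can compute the smallest set $\Theta$ that contains $\theta_0$ and is closed under all $I^*$. By Lemma 7.1, and because insertions preserve primitivity, $L$ contains a primitive word if and only if $\theta(y,y)\in Q_0$ for some $\theta\in\Theta$ and some letter $y$. This proves the first statement.

Now let $\Sigma$ be a rational subset of $F$, that is, the image of a regular language. By Benois' theorem [Ben], we can compute an automaton accepting exactly the reduced words of $\Sigma$. Every prefix of an accepted word can be completed to an accepted word with boundedly many letters. So $\Sigma$ is quasiconvex.

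The cyclic reductions of the accepted words form an effectively regular language. Indeed, they are the cyclically reduced labels of paths $q\to q'$, where the pair of states satisfies the following decidable condition: some word $u$ leads from an initial state to $q$, while $u^{-1}$ leads from $q'$ to a final state.

Closing this language under cyclic permutation, inversion and passage to subwords gives the language $O$ of words occurring in $\Sigma$. So $O$ is effectively regular. By Theorem B, $\Sigma$ is rigid if and only if the complement of $O$ contains no primitive word. This is decidable by the first statement. ∎

## 8. Proof of Theorem D

Fix $t\in\mathcal A$ and let $G=\langle\mathcal A\setminus\{t\}\rangle$, which has rank $N-1\ge2$. Let $Y$ be the tree obtained from $X$ by collapsing all edges except the $t$-edges.

The following lemma is an innermost-disc argument, of the kind used for sphere systems, expressed in terms of $\partial F$.

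**Lemma 8.1.** *Suppose that $g$ has length at most $K$ in some basis. Suppose also that the reduced word $t^{-1}ut$, with $1\ne u\in G$, labels a segment of the axis of $g$ in $X$. Then there is a nontrivial minimal simplicial $G$-tree $R$, with trivial edge stabilizers and edges of length $1$, such that $\|u\|_R\le K+1$.*

*Proof.* Let $X'$ be a Cayley tree with $\|g\|_{X'}\le K$. For an oriented edge $e$ of $X$ or $X'$, let $U_e\subset\partial F$ be the clopen set of ends beyond $e$. Its *sides* are $U_e$ and the complement $U_e^c$. Two edges *cross* if each side of one meets each side of the other.

Two edges of the same tree never cross. An edge of one tree crosses only finitely many edges of the other, because its sides are finite unions of cylinders in either tree.

Let $d_\pm$ be the edge of $X$ from $1$ to $t^{\pm1}$, and let $\mathcal D=Gd_+\sqcup Gd_-$. This is the set of edges of $Y$ leaving the vertex fixed by $G$. The sets $U_d$, for $d\in\mathcal D$, partition $\partial F\setminus\partial G$.

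Let $X'_G$ be the minimal $G$-invariant subtree of $X'$. An edge of $X'$ lies in $X'_G$ exactly when both of its sides meet $\partial G$.

*Step 1: some edge $e$ of $X'_G$ crosses at most one member of $\mathcal D$.*

This is clear if no edge of $X'$ crosses a $t$-edge. Otherwise, let $e$ be an edge of $X'$ that does. The $t$-edges it crosses form a finite subforest of $Y$. Translate $e$ so that a leaf of this forest is the vertex fixed by $G$. Then $e$ crosses exactly one $d_0\in\mathcal D$. We show that $e$ lies in $X'_G$.

Suppose not, and orient $e$ so that $C=U_e$ misses $\partial G$. The edges $he$, for $h\in G$, are distinct, lie at the same distance from $X'_G$, and point away from it. So the sets $hC$ are pairwise disjoint.

For $d\in\mathcal D\setminus\{d_0\}$, the set $U_d^c$ contains $U_{d_0}$, so it meets both sides of $e$. Since $e$ does not cross $d$, the set $U_d$ is either contained in $C$ or disjoint from it. Since $C\not\subseteq U_{d_0}$, there is $d_1\in\mathcal D\setminus\{d_0\}$ with $U_{d_1}\subseteq C$.

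Whenever $U_d\subseteq C$, the set $C$ misses $U_{hd}\subseteq hC$ for all $1\neq h\in G$. But $C$ meets $U_{d_0}$, and $\mathcal D$ has only two $G$-orbits. It follows that $d_1\notin Gd_0$ and that $d_1$ is unique. Thus
$$U_{d_1}\subseteq C\subseteq U_{d_0}\cup U_{d_1}.$$

Let $e'$ be any edge of $X'$ that crosses $d_1$. Both sides of $e'$ meet $C$, and $e'$ does not cross $e$. So we can orient $e'$ with $U_{e'}\subseteq C$. Then:

* $U_{e'}$ meets $U_{d_0}$, because it is not contained in $U_{d_1}$;
* $U_{e'}^c$ meets $U_{d_0}$, because it contains $C^c$;
* both sides of $e'$ meet $U_{d_1}\subseteq U_{d_0}^c$.

So $e'$ crosses $d_0$. Moreover, $e$ itself crosses $d_0$ but not $d_1$. Hence strictly more edges of $X'$ cross $d_0$ than cross $d_1$. This is impossible, since both numbers are finite and $F$ acts transitively on unoriented $t$-edges. This completes Step 1.

*Step 2: the length bound.*

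Let $R$ be obtained from $X'_G$ by collapsing all edges outside $Ge$. Then $\|u\|_R$ is the number of cosets $\langle u\rangle h$ in $G$ such that $he$ lies on the axis of $u$ in $X'$.

By hypothesis, some conjugate $g'$ of $g$ has an axis in $X$ passing through $t,1,u,ut$. Its axis $\gamma$ in $X'$ therefore has one end in $U_{d_+}$ and the other in $U_{ud_+}$.

The line $\gamma$ contains at most $K$ edges of $Ge$. Otherwise two of them would differ by a nontrivial power of $g'$. That power would lie in $G$, although the ends of $\gamma$ are not in $\partial G$.

Let $he$ lie on the axis of $u$. By Step 1, there is at most one coset $\langle u\rangle h$ for which $he$ crosses one of the edges $u^id_+$. Consider any other coset. Each $U_{u^id_+}$ then lies in one side of $he$, because its complement contains $\partial G$ and so meets both sides.

As $i\to\pm\infty$, these sets converge to $u^{\pm\infty}$, and these two points lie in opposite sides of $he$. So for some $i$, the sets $U_{u^id_+}$ and $U_{u^{i+1}d_+}$ lie in opposite sides. Then $u^{-i}he$ is an edge of $\gamma$. Different cosets give different edges, so there are at most $K$ such cosets. Hence $\|u\|_R\le K+1$. ∎

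**Proof of Theorem D.** Put $m=K+6N$. Choose a cyclically reduced $u\in G$, not a proper power, in which $w^m$ occurs for every reduced word $w\in G$ of length $1$ or $2$. To construct $u$, concatenate these powers, using connecting letters to avoid cancellation, and include one power of a generator that is longer than all the others.

Let $R$ be any $G$-tree of the kind described in Lemma 8.1. It is very small and has integer translation lengths, so $\sigma(R)\ge1$. Lemma 3.1, applied in $G$, gives $m\,\sigma(R)\le\|u\|_R+6(N-1)\sigma(R)$. Hence
$$\|u^k\|_R\ge\|u\|_R\ge K+6\qquad\text{for all }k\ne0 .$$
So by Lemma 8.1, if $g$ has length at most $K$ in some basis, its axis in $X$ contains no segment labelled $t^{-1}u^kt$ with $k\ne0$.

As in the examples of Tao and Horbez [CFKM, Hor], we now fold $Y$ along $u$. Let $Y'$ be the Bass–Serre tree, with edges of length $1$, of the splitting
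$$F=\langle\, G*\langle z\rangle,\ t\mid t^{-1}ut=z\,\rangle .$$
It has one orbit of edges, and the edge group $\langle u\rangle$ is maximal cyclic and hence malnormal in $F$. So no nontrivial element fixes two edges, and $Y'$ is very small. Thus $Y,Y'\in\overline{\mathrm{cv}}_N$.

Let $g$ have length at most $K$ in some basis. If $g$ is conjugate into $G$, it is elliptic in both trees. Otherwise, write its cyclic word as $t^{\epsilon_1}h_1\cdots t^{\epsilon_n}h_n$ with $h_i\in G$ and $\epsilon_i=\pm1$. This word contains no $t^{-1}u^kt$, and $G\cap\langle z\rangle=1$. So it is also cyclically reduced in the new HNN extension. Therefore $\|g\|_{Y'}=n=\|g\|_Y$.

Finally, $zu=t^{-1}utu$ has length $2$ in $Y$ and length $0$ in $Y'$. So $Y\ne Y'$. ∎
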